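# Disk Graphs of Co-Degree 3 and the Projective Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Giannopoulos, Kim, Rzążewski, and Sikora based their algorithms for Maximum Clique on disk graphs on a structural theorem: a graph of maximum degree 2 has a disk graph as its complement exactly when it has at most one odd cycle. We extend this theorem to maximum degree 3 and to subdivisions of arbitrary graphs. Such a graph is the complement of a disk graph if and only if, after contracting a matching between vertices of degree 3, it embeds in the projective plane with the odd cycles as the one-sided cycles. One case is left open: when a 3-regular component has girth at most 6, we prove only that the condition is necessary. In particular, we determine which co-2-subdivisions are disk graphs.

## 1 Introduction

A *disk graph* has one vertex for each member of a family of closed disks in the plane, and an edge for each intersecting pair. A clique is an independent set of the complement, so algorithms for Maximum Clique on disk graphs rely on knowing which complements can occur. Sparse complements matter most, since a vertex of high degree in the complement is good for branching. This paper describes the sparse complements.

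**Known results.** Bonnet et al. [4] proved that a disjoint union of paths and cycles is the complement of a disk graph if and only if at most one of the cycles is odd. They deduced a QPTAS and a $2^{\tilde O(n^{2/3})}$-time algorithm for Maximum Clique. Bonamy et al. [3] turned the QPTAS into an EPTAS using the same obstruction, and Keil and Mondal [8] gave a polynomial algorithm for a fixed number of radii. Atminas and Zamaraev [2] found forbidden induced subgraphs for unit disk graphs. We know of no characterization for disk graphs beyond maximum degree 2 in the complement.

Three other works are close to our proofs.

- Ackerman et al. [1] bounded the number of digons among pairwise intersecting circles by drawing a double cover of the digon graph on the sphere. Section 2.1 adapts this idea.
- Danciger, Maloni, and Schlenker [7] inscribed polyhedra in a cylinder by minimizing a length function, in the spirit of Kerckhoff [9]. The minimization in Section 2.2 is an elementary variant of their method.
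- Chudnovsky, Eppstein, and Fischer [5] characterized string graphs of maximum degree 3 by the contraction of a matching. Our criterion is a projective analogue of theirs.

**Results and organization.** Section 2 proves the characterization (Theorem 1). Section 3 applies it to co-2-subdivisions, odd cycle covers, and recognition. Section 4 compares it with string graphs and discusses its limits, and Section 5 states what remains open. Our improvement concerns the structural theorem of [4]. We do not give faster algorithms.

**Definitions and notations.** Graphs are finite and simple, except that contractions keep parallel edges. A graph is *co-disk* if its complement is a disk graph. It is *tame* if every vertex of degree at least 4 has only neighbors of degree at most 2. Graphs of maximum degree 3 are tame, and so is any graph in which every edge has been subdivided.

The *double cover* $\tilde H$ of $H$ has vertex classes $V^+=\{v^+\}$ and $V^-=\{v^-\}$, and edges $u^+v^-$ and $v^+u^-$ for each edge $uv$ of $H$. We write $-x$ for the other copy of a vertex $x$. A matching $M$ of $H$ lifts to a matching $\tilde M$ of $\tilde H$. An embedding of $\tilde H/\tilde M$ in the sphere is *symmetric* if the antipodal map acts on it as $x\mapsto -x$.

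A matching $M$ is *planarizing* if all its ends have degree 3 and $\tilde H/\tilde M$ has a symmetric embedding. The second condition says that $H/M$ embeds in the projective plane so that a cycle is one-sided exactly when the corresponding cycle of $H$ is odd. For $M=\emptyset$ we call this an *even embedding* of $H$. For bipartite $H$, the second condition just says that $H/M$ is planar.

## 2 Disk graphs with co-degree 3

**Theorem 1.** *Let $H$ be a tame graph whose 3-regular components, if any, have girth at least 7. Then $H$ is co-disk if and only if it has a planarizing matching.*

Two one-sided curves in the projective plane always meet. So for maximum degree 2 this is the theorem of [4].

Section 2.1 proves necessity for all tame graphs. Section 2.2 constructs the disks when the matching is empty, and Section 2.3 handles a nonempty matching. Neither construction needs tameness.

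### 2.1 A tame co-disk graph has a planarizing matching

We work with caps on the unit sphere, with spherical distance $d$. A cap has a center $x$ and a radius $\rho\in(0,\pi)$. Two caps have disjoint interiors if and only if $d(x,x')\ge\rho+\rho'$, and they are *tangent* in case of equality. One contains the other if and only if $d(x,x')\le|\rho-\rho'|$.

A *cap representation* of $H$ assigns caps to the vertices so that the edges are exactly the pairs with disjoint interiors. An edge is *tight* if its caps are tangent. Every co-disk graph has a cap representation: enlarge the disks slightly and project stereographically.

**Lemma 2.** *Suppose that in a cap representation of $H$ no cap contains another, every vertex has at least two tight edges, and the other edges form a matching $M$. Then $\tilde H/\tilde M$ has a symmetric embedding.*

*Proof.* Place $v^+$ at the center of the cap of $v$ and $v^-$ at its antipode. Give both the weight $\varepsilon_v=\pi/2-\rho_v$. Below, $u,u'$ denote points of $V^+$ and $v,v'$ points of $V^-$. The quantity $d(u,v)-\varepsilon_u-\varepsilon_v$ is negative on $\tilde M$, zero on tight edges, and positive on non-edges. Since no cap contains another,

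$$d(w,w')>|\varepsilon_w-\varepsilon_{w'}|\quad\text{for distinct } w,w' \text{ in the same class.}\tag{1}$$

Draw each tight edge $uv$ as the shortest arc between its ends. Its length is $\varepsilon_u+\varepsilon_v<\pi$. By (1), two edges with a common end do not overlap. No edge has length 0, since a second tight edge at one of its ends would violate (1). If two tight edges join the same two edges of $\tilde M$, erase one of them and its antipode. We will redraw it beside the other at the end.

Put $\varphi_u(p)=d(p,u)-\varepsilon_u$ and $\psi_v(p)=\varepsilon_v-d(p,v)$. If $uv\notin\tilde M$, then $\psi_v\le\varphi_u$ everywhere, with equality along $uv$ if it is a tight edge. If $uv\in\tilde M$, then $U_{uv}=\{\psi_v>\varphi_u\}$ is the interior of a spherical ellipse with foci $u$ and $v$.

These ellipses are disjoint, since a common point would give $\psi_v>\varphi_u\ge\psi_{v'}>\varphi_{u'}\ge\psi_v$. A tight edge $u'v'$ with $u'\ne u$ and $v'\neq v$ misses $U_{uv}$, since $\psi_v\le\varphi_{u'}=\psi_{v'}\le\varphi_u$ along it. Every vertex other than $u,v$ has such an edge, so it lies outside $U_{uv}$. Along a tight edge leaving $u$ or $v$, the function $\psi_v-\varphi_u$ is non-increasing.

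Now let two drawn edges $uv$ and $u'v'$ share a point $p$ outside all ellipses. We show that $p$ is a common end. At $p$ we have
$$\varphi_u=\psi_v\le\varphi_{u'}=\psi_{v'}\le\varphi_u,$$
so all four values agree. By symmetry assume $u\ne u'$. The pairs $u'v$ and $uv'$ are not both in $\tilde M$, because of the erased edges, so assume $u'v\notin\tilde M$. Then
$$d(u',p)+d(p,v)=\varepsilon_{u'}+\varepsilon_v\le d(u',v),$$
and $p$ is on the shortest arc from $v$ to $u'$. If $p\ne v$, then $u$ and $u'$ are on the same geodesic leaving $v$. This gives $d(u,u')=|\varepsilon_u-\varepsilon_{u'}|$, contrary to (1). So $p=v$. Now $\psi_{v'}(v)=\psi_v(v)$ and (1) give $v'=v$.

Apart from common ends, the intersections of edges therefore form a compact subset of the ellipses. For small $\eta>0$, this set lies in the disjoint closed topological disks $\{\psi_v-\varphi_u\ge\eta\}$, $uv\in\tilde M$. Each of these disks contains its two foci. It meets only the edges leaving them, and it meets those in initial segments. Contract each disk to a point and restore the erased edges. All of this respects the antipodal map. ∎

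**Theorem 3.** *Every tame co-disk graph has a planarizing matching.*

*Proof.* Fix a cap representation of a tame graph $H$. Call an edge *protected* if it is tight and one of its ends has two neighbors of degree at most 2. We prove by induction on the number of vertices that $H$ has a planarizing matching with no protected edge.

We may enlarge a cap as long as its interior stays disjoint from the caps of its neighbors. This represents the same graph, and tight edges stay tight.

Suppose we apply induction to an induced subgraph. By tameness, a vertex matched there has degree 3 in $H$ too. So a vertex that lost a neighbor is unmatched, and the matching has no edge that is protected in $H$. In particular, vertices of degree at most 1 can be deleted and put back. Assume there are none.

Suppose the cap of $a$ contains the cap of $b\neq a$. Then $N(a)\subseteq N(b)$, and there are three cases.

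1. *All neighbors of $a$ have degree 2.* Delete $a$ and $N(a)$, apply induction, and redraw them in a small disk attached at $b$. In the other two cases, tameness gives $\deg b\le3$.

2. *$N(a)=\{x,y\}$.* If $b$ has a third neighbor $c$, then the cap of $c$ overlaps that of $a$. Enlarge the cap of $b$ inside that of $a$ until $bc$ is tight. Then $bc$ is protected in $H-a$. Hence $x,b,y$ are unmatched in the matching obtained for $H-a$, and we draw the path $xay$ beside the path $xby$.

3. *$N(a)=N(b)=\{x,y,z\}$.* In $H-a$, the vertices $b,x,y,z$ are unmatched. If one of $x,y,z$, say $z$, has degree 2 in $H$, draw $xay$ beside $xby$ and move $z$ into the resulting quadrilateral. Otherwise add the unprotected edge $bx$ to the matching and contract it. Put $a$ in the corner between $by$ and $bz$, and join it to $y$, $z$, and the contracted vertex.

So we may assume that no cap contains another, both now and after each enlargement below.

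Let $x$ have degree 2 or 3 and fewer than two tight edges. Increase its radius until its cap is tangent to the cap of a neighbor $a$. Then keep enlarging it while preserving this point of tangency. The growing cap tends to the complement of the cap of $a$. The cap of another neighbor is not contained in that of $a$, so a second tangency occurs before the limit is reached.

After treating every such $x$, all edges at vertices of degree 2 are tight. By tameness, so are all edges at vertices of degree at least 4. The remaining edges form a matching between vertices of degree 3, and none of them is protected. Lemma 2 applies. ∎

### 2.2 A graph with an even embedding is co-disk

We describe disks by their support functions. A *sinusoid* is a function $h(\theta)=r+p\cos\theta+q\sin\theta$. Define
$$\operatorname{gap}(h,h')=\min_\theta\,\bigl(h(\theta)-h'(\theta)\bigr).$$
We say that $h$ *touches* $h'$, with *contact* $\theta_0$, if $h-h'$ is a positive multiple of $1-\cos(\theta-\theta_0)$. Near such a pair the gap is smooth, and its differential is $(\dot h,\dot h')\mapsto\dot h(\theta_0)-\dot h'(\theta_0)$.

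A *diagram* consists of a simple bipartite graph $\Gamma$ with classes $V^+,V^-$, a matching $M$ whose ends have degree 3, and an embedding of $\Gamma/M$ in the sphere. We require that around each contracted edge $bc$, the edges of $b$ and of $c$ alternate. Unmatched vertices are *free*, and edges outside $M$ are *tight*.

We consider two kinds of diagrams. A *symmetric* diagram is a double cover, with a lifted matching and a symmetric embedding. For a *plain* diagram no symmetry is required.

A *realization* assigns a sinusoid $h_x$ to each vertex, subject to three conditions.

- **(R1)** For $u\in V^+$ and $v\in V^-$, the gap of $(h_u,h_v)$ is negative if $uv\in M$ and positive if $uv$ is not an edge. If $uv$ is tight, $h_u$ touches $h_v$.
- **(R2)** The tight edges at each vertex have distinct contacts. At a free vertex, the contacts increase cyclically in the order of the edges, read counterclockwise in $V^+$ and clockwise in $V^-$.
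- **(R3)** If the diagram is symmetric, $h_{-x}(\theta)=-h_x(\theta+\pi)$.

Suppose a symmetric diagram on $\tilde H$ is realized. Write $h_{v^+}(\theta)=r_v+\langle c_v,(\cos\theta,\sin\theta)\rangle$. Then
$$\operatorname{gap}(h_{u^+},h_{v^-})=r_u+r_v-\|c_u-c_v\|.\tag{2}$$
Taking $u=v$ gives $r_v>0$. For small $\eta>0$, the disks with centers $c_v$ and radii $r_v-\eta$ are disjoint exactly for the edges of $H$. So $H$ is co-disk.

**Lemma 4.** *Every diagram with $M=\emptyset$ has a realization.*

*Proof.* A plain diagram can be placed in a small disk and joined by an antipodal copy. So it suffices to treat a symmetric diagram, which is an even embedding of some graph $H$.

*Step 1: a quadrangulation.* Add edges, possibly loops, until the embedding in the projective plane is cellular. Replace each new edge by a path of length 3 if its lifts join the two classes, and of length 4 otherwise. Each face is now bounded by a closed walk $x_1\cdots x_{2t}$ with $t\ge2$. Inside it, add a cycle $y_1\cdots y_{2t}$, the edges $x_iy_i$, and a vertex adjacent to $y_2,y_4,\dots,y_{2t}$.

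We obtain an even embedding of a simple graph $Q$ whose faces are 4-cycles and which contains $H$ as an induced subgraph. It suffices to realize $\tilde Q$. Let $m=|E(Q)|$.

*Step 2: a cyclic order of the edges.* In each face of $Q$, join the midpoints of the edges by two arcs that cut off opposite corners. Among these choices, minimize the number of resulting closed curves. If two curves visited the same face, switching there would merge them. So there is only one curve. This argument goes back to Kotzig [10].

The curve crosses each edge once. It therefore crosses an odd cycle an odd number of times, so it is one-sided. Its lift is a Jordan curve that separates $V^+$ from $V^-$. Orient it with $V^+$ on its left. Number the edges of $\tilde Q$ along it as $e_k=u_kv_k$, with $u_k\in V^+$ and indices modulo $2m$. Then $e_{k+m}$ is antipodal to $e_k$. At every vertex, this numbering follows the order required by (R2).

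Let *arc $k$* be the part of the curve from $e_k$ to $e_{k+1}$. The two arcs $i,j$ in a face are *twins*. The region between them lies on the same side of both, so the boundary of the face reads $e_i,e_{i+1},e_j,e_{j+1}$. The two faces at $e_k$ are those containing arcs $k-1$ and $k$.

*Step 3: the contacts.* Consider increasing angles $\theta_k$ with $\theta_{k+2m}=\theta_k+2\pi$. Put $s_{k,l}=|\sin((\theta_k-\theta_l)/2)|$. For a face $f$ with arcs $i,j$, let
$$F_f=\log\frac{s_{i,j}\,s_{i+1,j+1}}{s_{i,i+1}\,s_{j,j+1}},\qquad F=\sum_fF_f.$$
Ptolemy's identity gives $F_f\ge0$. We claim that $F$ attains a minimum among the sequences with $\theta_{k+m}=\theta_k+\pi$.

Otherwise, after a rotation, a minimizing sequence converges to a degenerate limit. Take a maximal run $e_p,\dots,e_q$, with $p<q<p+m$, whose angles have the same limit. Let $S$ be the set of faces containing one of the arcs $p,\dots,q-1$.

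If a face of $S$ had its other arc outside $p-1,\dots,q$, its term $F_f$ would tend to infinity. So the arcs in faces of $S$ form a proper cyclic interval. Hence exactly two edges are incident with exactly one face of $S$. But these edges form the boundary of $S$, which has even degree at every vertex. This is impossible in a simple graph, and the claim follows.

Fix a minimizer. Since $F$ is invariant under $\theta_k\mapsto\theta_{k+m}-\pi$, we have $\partial_kF=\partial_{k+m}F$ there. Their sum is zero, so all partial derivatives of $F$ vanish.

The cotangent decreases on $(0,\pi)$. Differentiation therefore shows that $\partial_iF_f$ and $\partial_jF_f$ are positive, while $\partial_{i+1}F_f$ and $\partial_{j+1}F_f$ are negative. So the two faces at $e_k$ contribute $a_k$ and $-a_k$ to $\partial_kF$, for some $a_k>0$. Moreover $a_{k+m}=a_k$.

Every sinusoid $\xi$ satisfies
$$\bigl(\xi(\theta_k)\partial_k+\xi(\theta_l)\partial_l\bigr)\log s_{k,l}=\tfrac12\bigl(\xi'(\theta_k)+\xi'(\theta_l)\bigr),$$
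as one checks for $1$, $\cos$, and $\sin$. Each of the four angles of $f$ occurs once in the numerator of $F_f$ and once in the denominator. Thus $\sum_k\xi(\theta_k)\,\partial_kF_f=0$. Take $\xi(t)=1-\cos(\theta-t)$ and put $n_k(\theta)=a_k(1-\cos(\theta-\theta_k))$. We obtain
$$n_i-n_{i+1}+n_j-n_{j+1}=0\quad\text{for all twins } i,j.\tag{3}$$

*Step 4: the sinusoids.* The faces generate the cycle space of $\tilde Q$. So by (3) there are sinusoids $h_x$ with $h_{u_k}-h_{v_k}=n_k$ for all $k$. The functions $-h_{-x}(\theta+\pi)$ solve the same equations. Averaging the two solutions gives (R3).

*Step 5: the non-edges.* Put $\delta_i=n_{i+1}-n_i$. It is positive at $\theta_i$ and negative at $\theta_{i+1}$, so it has a zero $z_i$ between them. For twins $i,j$, we have $\delta_j=-\delta_i$ by (3). A nonzero sinusoid has at most two zeros, so $\delta_i$ is positive precisely on the cyclic interval from $z_j$ to $z_i$.

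Fix $k$, and let $k<l<k+2m$. Then $h_{u_l}-h_{u_k}$ is the sum of the $\delta_i$ over the arcs $k\le i<l$ with $u_i\ne u_{i+1}$. Twins that both lie in this range cancel. Every remaining term is nonnegative on $[z_{k-1},z_k]$ and positive at $\theta_k$. If no term remains, the walk $u_k,\dots,u_l$ uses each face diagonal an even number of times, so $u_l=u_k$.

Thus $h_{u_k}$ is lowest in $V^+$ on $[z_{k-1},z_k]$, and strictly lowest at $\theta_k$. In the same way, $h_{v_k}$ is highest in $V^-$ there, and strictly highest at $\theta_k$. On this interval, therefore,
$$h_u-h_v\ge n_k\ge0\qquad(u\in V^+,\ v\in V^-),$$
and $h_u-h_v$ vanishes only if $uv=e_k$ and $\theta=\theta_k$. These intervals cover the circle, which proves (R1). ∎

### 2.3 Realizing the matching

We remove a matching edge by identifying one of its ends with a nearby free vertex. A small perturbation then separates the two vertices again. The first lemma makes such perturbations possible.

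**Lemma 5.** *In a realization, the differentials of the gaps of the tight edges are linearly independent. In the symmetric case, this refers to one vertex and one edge from each antipodal pair.*

*If the diagram is plain and $dy$ is a tight edge with free ends, the differentials for the other tight edges remain independent when $h_d$ and $h_y$ are held fixed.*

*Proof.* Let $S$ be the support of a linear dependency, together with its antipodal edges in the symmetric case. Evaluations of sinusoids at three distinct angles are independent. So each vertex that is not held fixed meets either no edge of $S$ or at least four. In particular, $S$ meets no matched vertex, so it is a simple bipartite plane graph.

Such a graph on $n\ge3$ vertices has degree sum at most $4n-8$. This rules out the first kind of dependency. For the second, the graph $S+dy$ would have degree sum at least $4(n-2)+2$. ∎

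The next lemma lets us insert a plain diagram near a single angle.

**Lemma 6.** *Consider a realized plain diagram with a tight edge $dy$, where $d\in V^+$ and $y\in V^-$ are free. Let $k_d,k_y$ be sinusoids with $k_d(\theta_0)>k_y(\theta_0)$. For all small $\tau>0$ there are sinusoids $h^\tau_x$ with $h_d^\tau=k_d$ and $h_y^\tau=k_y$ that satisfy (R1) and (R2) when the pair $dy$ is ignored. Moreover, as $\tau\to0$:*

- *all contacts tend to $\theta_0$, and at $d$ and $y$ they appear in the linear order that starts just after the edge $dy$;*
- *for $x\in V^\pm\setminus\{d,y\}$, we have $h^\tau_x\to\pm\infty$ uniformly outside every neighborhood of $\theta_0$.*

*Proof.* The substitution $t=\tan((\theta-\theta_0)/2)$ turns $(1+t^2)h(\theta)$ into a polynomial of degree at most 2. It preserves signs, double zeros, and cyclic order on $\mathbb R\cup\{\infty\}$. Let $K_d,K_y$ be the polynomials of $k_d,k_y$.

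Rotate the given realization so that the contact of $dy$ is $t=\infty$. After scaling and adding a common polynomial, $d$ and $y$ are represented by the constants $K_d(0)$ and $K_y(0)$. Since $d$ and $y$ are free, (R1) and (R2) imply that every other polynomial has degree 2. Its leading coefficient is positive in $V^+$ and negative in $V^-$. In particular, all other contacts are finite.

The polynomials $K_d(\tau t)$ and $K_y(\tau t)$ tend to these two constants. By Lemma 5 and the implicit function theorem, we can use them for $d$ and $y$ and adjust the other polynomials by $o(1)$ so that all other tight edges still touch. The strict inequalities and the cyclic orders persist. Finally, replace $t$ by $t/\tau$. ∎

We now choose the matching edge to remove. Write $\bar c$ for the partner of a matched vertex $c$. A *flag* $(d,c)$ is an edge with $d$ free and $c$ matched.

Suppose $y\ne c$ is a common neighbor of $d$ and $\bar c$. The edges $dc$, $\bar cy$, $yd$ form a triangle in $\Gamma/M$. Its two edges at the contracted vertex $c\bar c$ are consecutive, so the other two edges of that vertex lie on one side of the triangle. The other open side is the *pocket* of the triangle. If $y$ is matched, we say that $y$ *blocks* the flag.

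**Lemma 7.** *If a diagram has a flag, it has an unblocked flag.*

*Proof.* Suppose that all flags are blocked. In this proof we consider only the pockets of blockers.

If $y$ blocks $(d,c)$, then by alternation exactly one edge $\bar yx$ of $\bar y$ enters the pocket. Its end $x$ lies inside the pocket, because $\bar y$ and $d$ belong to the same class and $c\bar c$ has no edge there. Apart from edges at $d$, this is the only edge entering the pocket from its boundary.

The pair $(d,y)$ is again a flag. Repeatedly taking blockers leads to a cycle of flags $(d,y_1),\dots,(d,y_r)$, with $r\ge2$ and $y_{i+1}$ blocking $(d,y_i)$. In $\Gamma/M$, the edges $\bar y_iy_{i+1}$ form a cycle avoiding $d$. This cycle enters none of the $r$ pockets, since it would need two entering edges. Hence these pockets are distinct faces of the wheel formed by the cycle and the edges $dy_i$.

Choose an inclusion-minimal pocket $P$, with $d,c,y,x$ as above. If $x$ were free, only $\bar c$ could block $(x,\bar y)$, but $\bar c$ has no edge in $P$. So $x$ is matched.

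Follow the tight edges from $\bar y$ through $x$ for as long as the vertices are matched. This path can leave $P$ only at $d$. We thus find a flag $(d',c')$ with $c'$ in $P$ and $d'$ in $P\cup\{d\}$. A blocker of such a flag lies in $P$ too. The only other candidate is $\bar y$, and it would have to be adjacent to $d$.

Starting from $(d',c')$, we therefore obtain a wheel contained in $P\cup\{d\}$. The complement of $P\cup\{d\}$ is connected, so it lies in one face of this wheel. At least two faces of the wheel are pockets, so one of them is strictly contained in $P$. This contradicts minimality. ∎

**Lemma 8.** *A diagram in which every component has a free vertex has a realization.*

*Proof.* We use induction on the number of vertices, first for plain diagrams and then for symmetric ones. In the symmetric case, every operation is also performed at the antipode.

By Lemma 4, assume $M\ne\emptyset$. Then there is a flag, and Lemma 7 gives an unblocked flag $(d,c)$. We may assume $d\in V^+$, since we can exchange the classes, reflect the sphere, and negate the sinusoids. Put $b=\bar c$, and let $g$ be the contracted vertex $bc$.

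*Case 1: the diagram is symmetric and $b$ is adjacent to $-d$.* The cycle $d,g,-d,-g$ is antipodally symmetric, so the antipodal map exchanges its two sides. The other two edges of $g$ lie on one side. Let $T$ consist of $b$, $c$, and the vertices strictly on that side. The vertex set is the disjoint union of $T$, $-T$, and $\{d,-d\}$, and no edge joins $T$ to $-T$.

The set $T\cup\{d,-d\}$, with a new edge from $d$ to $-d$ drawn on the other side, is a plain diagram. Realize it, and apply Lemma 6 with $k_d=1$, $k_{-d}=-1$, and any $\theta_0$. Define the sinusoids of $-T$ by (R3).

Let $u\in T\cap V^+$ and $v\in(-T)\cap V^-$. Then $h_u\ge-1$ and $h_v\le1$ everywhere. Also $h_u\to+\infty$ away from $\theta_0$, and $h_v\to-\infty$ away from $\theta_0+\pi$. So their gap is positive for small $\tau$. Condition (R2) holds because the edges of $T$ are consecutive at $d$ and at $-d$.

*Case 2: Case 1 does not apply, and a common neighbor $y\ne c$ of $b$ and $d$ has a vertex in its pocket.* The vertex $y$ is free, since the flag is unblocked.

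In the plain case, let $T$ be the set of vertices in the pocket. In the symmetric case, the triangle $dgy$ is disjoint from its antipode. Let $R$ be its side that does not contain the antipodal triangle. Let $T$ be the set of vertices in $R$, together with $b$ and $c$ if $R$ is not the pocket.

In both cases, $T$ is nonempty and is attached to the rest only at $d$ and $y$. At these two vertices, its edges are consecutive, next to $dy$, and on one side of it. By induction, realize the plain diagram on $T\cup\{d,y\}$. Also realize the diagram obtained by deleting $T$, and $-T$ in the symmetric case.

Consider the second realization. At the contact of $dy$, (R1) and (R2) show that $h_d$ is strictly lowest in $V^+$ and $h_y$ is strictly highest in $V^-$. Choose $\theta_0$ just after this contact if $T$ lies to the left of the edge from $d$ to $y$, and just before it otherwise. Insert $T$ at $\theta_0$ using Lemma 6. This gives (R2).

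Let $u\in T\cap V^+$, and let $v\in V^-\setminus\{y\}$ be an old vertex. Near $\theta_0$ we have $h_u\ge h_y>h_v$, and elsewhere $h_u\to+\infty$. So their gap is positive for small $\tau$. The same argument applies with the classes exchanged. Pairs from $T$ and $-T$ are handled as in Case 1.

*Case 3: neither of the above.* Let $a,a'$ be the neighbors of $b$ other than $c$. Call either of them *shared* if it is adjacent to $d$. A shared vertex is free, and its triangle bounds an empty pocket.

Form a smaller diagram by identifying $b$ with $d$ and making $c$ free. To embed it, contract the edge $dg$. The other three edges of $g$ take its place at $d$, and we put $c$ on the middle one. For each shared vertex, merge the two edges of the resulting empty digon.

The new graph is simple. In the symmetric case it is still a double cover, because $b$ is not adjacent to $-d$. Realize it by induction.

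Name $a,a'$ so that $a,c,a'$ occur counterclockwise at $d$. Their contacts $\theta_a<\theta_c<\theta_{a'}$ are consecutive among the contacts of $d$. Let
$$\chi(\theta)=\sin\frac{\theta-s}{2}\,\sin\frac{\theta-s'}{2}.$$
This is a sinusoid that is negative between $s$ and $s'$ and positive on the complementary arc. If $a$ is not shared, fix $s$ slightly below $\theta_a$. If $a$ is shared, regard $s$ as an unknown with initial value $\theta_a$. Treat $s'$ in the same way, slightly above or at $\theta_{a'}$.

We set $h_b=h_d+\varepsilon\chi$ and adjust the sinusoids so that all tight edges of the original diagram have gap zero. There is one equation for each tight edge of the smaller diagram. If $a$ is not shared, the equation for $da$ is replaced by $\operatorname{gap}(h_b,h_a)=0$. If $a$ is shared, we keep the equation for $da$ and add
$$\frac{\operatorname{gap}(h_d+\varepsilon\chi,h_a)-\operatorname{gap}(h_d,h_a)}{\varepsilon}=0.\tag{4}$$
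We do the same for $a'$.

The left side of (4) extends smoothly to $\varepsilon=0$, where it equals $\chi(\theta_a)$. At the initial point, its derivative in $s$ is nonzero and its derivative in $s'$ is zero. At $\varepsilon=0$, the edge equations do not involve $s$ or $s'$, and they have full rank by Lemma 5. So the whole system has full rank. The implicit function theorem gives a nearby solution for every small $\varepsilon>0$.

Gaps that were nonzero keep their signs. It remains to check two kinds of pairs for (R1). First, if $v$ is a neighbor of $d$ other than $a,a'$, with contact $\theta_v$, then
$$\operatorname{gap}(h_b,h_v)=\varepsilon\chi(\theta_v)+o(\varepsilon).$$
This is negative for $v=c$ and positive otherwise. Second, if $a$ is not shared, then
$$\operatorname{gap}(h_d,h_a)=-\varepsilon\chi(\theta_a)+o(\varepsilon)>0,$$
and likewise for $a'$.

For (R2), only a shared vertex needs attention. If $a$ is shared, the contact of $ba$ exceeds that of $da$ by
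$$-\varepsilon\,\frac{\chi'(\theta_a)}{(h_d-h_a)''(\theta_a)}+o(\varepsilon)>0.$$
The empty pocket lies to the left of the edge from $d$ to $a$, so $ab$ does follow $ad$ clockwise at $a$. The situation at $a'$ is the mirror image. ∎

**Theorem 9.** *If $H$ has a planarizing matching that misses a vertex of every component, then $H$ is co-disk.*

*Proof.* If the edges around a contracted edge do not alternate, undo that contraction, and its antipode, within the embedding. We obtain a symmetric diagram with a free vertex in each component. Apply Lemma 8 and then (2). ∎

*Proof of Theorem 1.* Necessity is Theorem 3. For sufficiency, suppose that a planarizing matching $M$ covers a whole component of $H$. That component is 3-regular, and it gives a 4-regular planar component of $\tilde H/\tilde M$. By Euler's formula, the latter has a cycle of length at most 3. This yields a cycle of length at most 6 in $\tilde H$, and hence one in that component of $H$, contrary to the hypothesis. So Theorem 9 applies. ∎

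## 3 Algorithmic consequences

Hardness proofs for Maximum Clique on intersection graphs often represent complements of subdivided graphs. The *co-2-subdivision* of $G$ is the complement of the graph obtained by subdividing each edge twice. Ellipses and triangles represent all co-2-subdivisions [4]. For disks we get an exact answer.

**Corollary 10.** *A graph with no two adjacent vertices of degree at least 3 is co-disk if and only if it has an even embedding. In particular, the co-2-subdivision of $G$ is a disk graph if and only if $G$ has an even embedding.*

*Proof.* Such a graph is tame and has no 3-regular component. Only the empty matching can be planarizing. Subdividing each edge twice preserves the parity of every cycle. ∎

This gives obstructions that the odd cycle criterion of [4] does not detect. The 1-subdivision of $K_{3,3}$ is bipartite and nonplanar, so it is not co-disk. The 2-subdivision of $K_5$ has no two disjoint odd cycles, yet it is not co-disk either: the double cover of $K_5$ is bipartite with 10 vertices and 20 edges, hence nonplanar.

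With high connectivity, however, that criterion is exact. An *odd cycle cover* is a vertex set whose deletion leaves a bipartite graph. A theorem of Lovász says that a 4-connected graph with no two disjoint odd cycles has an odd cycle cover of size at most 3 or an even embedding (see [6, Sections 1 and 3]). So let $G$ be 4-connected with no such cover. Then its co-2-subdivision is a disk graph if and only if $G$ has no two disjoint odd cycles.

For complements of bounded degree, the $2^{\tilde O(\sqrt n)}$-time algorithm of [4] enumerates the subsets of an odd cycle cover. Choosing a better cover cannot lower the exponent.

**Corollary 11.** *For infinitely many $n$, there is an $n$-vertex co-disk graph of maximum degree 4 in which every odd cycle cover has at least $\sqrt n/2$ vertices.*

*Proof.* Take the $k\times k$ grid with $k\ge3$, and join the end of row $i$ to the start of row $k+1-i$ for each $i$. This graph embeds in a Möbius strip. Each added edge joins two vertices of the same checkerboard color, so a cycle is odd exactly when it is one-sided. By Theorem 9 the graph is co-disk.

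Deleting fewer than $k/2$ vertices leaves intact some column and some two rows $i$ and $k+1-i$, possibly equal. Together they contain an odd cycle. ∎

Finally, a planarizing matching with its embedding is a certificate of polynomial size. So for the graphs in Theorem 1, deciding whether the complement is a disk graph is in NP. For general disk graphs, integer representations can require exponentially many bits [11].

## 4 Other intersection graphs and limits

Chudnovsky, Eppstein, and Fischer [5, Theorem 7] proved that a graph of maximum degree at most 3 is a string graph if and only if contracting some matching between vertices of degree 3 makes it planar. Together with Theorem 1, this gives the following.

**Corollary 12.** *Let $H$ be bipartite with maximum degree at most 3, and suppose that its 3-regular components have girth at least 7. Then the complement of $H$ is a disk graph if and only if $H$ is a string graph.*

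Both the matching and tameness are needed in Theorem 1. Subdivide one edge of $K_{3,3}$ twice. The result is bipartite and nonplanar, so the empty matching is not planarizing. Contracting one of the other original edges makes it planar, so it is co-disk by Theorem 9.

The graph $K_{3,4}$ is co-disk, since its complement consists of two disjoint cliques. It is bipartite and nonplanar, and it has no edge between vertices of degree 3. So Theorem 3 fails as soon as a vertex of degree 4 may have neighbors of degree 3.

## 5 Perspectives

The natural statement is that *every* graph of maximum degree 3 with a planarizing matching is co-disk. We have neither proved nor refuted it. By Theorems 3 and 9, the only undecided graphs are those in which every planarizing matching covers some whole component. Such a component is 3-regular and has girth at most 6. Even then, deleting one vertex from each fully covered component gives a co-disk graph. The difficulty is that our induction needs a free vertex from which to start.

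It would also be interesting to know whether the representations in Theorem 9 can be computed in polynomial time. Our proof gives no bound on the precision of the coordinates.

## References

1. E. Ackerman, G. Damásdi, B. Keszegh, R. Pinchasi, and R. Raffay. On the number of digons in arrangements of pairwise intersecting circles. arXiv:2406.02276, 2024.
2. A. Atminas and V. Zamaraev. On forbidden induced subgraphs for unit disk graphs. arXiv:1602.08148, 2016.
3. M. Bonamy, É. Bonnet, N. Bousquet, P. Charbit, P. Giannopoulos, E. J. Kim, P. Rzążewski, F. Sikora, and S. Thomassé. EPTAS and subexponential algorithm for Maximum Clique on disk and unit ball graphs. *J. ACM* 68(2), 2021.
4. É. Bonnet, P. Giannopoulos, E. J. Kim, P. Rzążewski, and F. Sikora. QPTAS and subexponential algorithm for Maximum Clique on disk graphs. arXiv:1712.05010, 2017.
5. M. Chudnovsky, D. Eppstein, and D. Fischer. String graph obstacles of high girth and of bounded degree. arXiv:2509.00278, 2025.
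6. M. Conforti, S. Fiorini, T. Huynh, and S. Weltge. Extended formulations for stable set polytopes of graphs without two disjoint odd cycles. arXiv:1911.12179, 2019.
7. J. Danciger, S. Maloni, and J.-M. Schlenker. Polyhedra inscribed in a quadric. arXiv:1410.3774, 2014.
8. J. M. Keil and D. Mondal. The maximum clique problem in a disk graph made easy. *Proc. SoCG*, article 63, 2025.
9. S. P. Kerckhoff. Lines of minima in Teichmüller space. *Duke Math. J.* 65, 1992.
10. A. Kotzig. Eulerian lines in finite 4-valent graphs and their transformations. In *Theory of Graphs (Tihany, 1966)*, Academic Press, 1968.
11. C. McDiarmid and T. Müller. Integer realizations of disk and segment graphs. *J. Combin. Theory Ser. B* 103, 2013.
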